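\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Sec}[2]{\section*{\S\,#1.\ \ #2}\setcounter{section}{#1}%
\setcounter{equation}{0}\setcounter{Theorem}{0}}
\newcommand{\Sub}[1]{\par\medskip\textbf{#1}}

\begin{document}

\begin{center}
{\Large\bf Sharp remainder estimates for the eigenvalues of Sturm--Liouville
operators with distribution potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

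{\footnotesize We study the remainder $s_n$ in the two-term asymptotic formula
for the Dirichlet eigenvalues of $Ly=-y''+u'(x)y$, $u\in L_2[0,\pi]$. For real
$u$ we give necessary and sufficient conditions for the convergence of
$\sum n^{2\theta}|s_n|$, $0\le\theta<1/2$. For $\theta=0$ the condition is a local
form of the Kolmogorov--Seliverstov--Plessner condition. For complex
$u\in W_2^\theta$, $0\le\theta<1/2$, we prove that the decreasing rearrangement of
$n^{2\theta}|s_n|$ is $o(1/k)$, and that nothing better holds. We also find the
exact summability exponent for $1/2\le\theta<1$, remove a logarithm from the known
pointwise estimate, and answer a question of Savchuk and Shkalikov in the negative.\par}

\medskip
\centerline{\bf Contents}
\noindent 0. Introduction\\
1. Notation and auxiliary estimates\\
2. Asymptotic formulas for the remainder\\
3. Estimates of the remainder from above\\
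4. Necessary and sufficient conditions for summability\\
5. Sharpness of the results. Summary theorem

\Sec{0}{Introduction}

Let $u\in L_2[0,\pi]$ be complex-valued. Savchuk and Shkalikov \cite{SS99} defined
the Dirichlet operator with potential $q=u'$ by
\[
Ly=-(y^{[1]})'-uy^{[1]}-u^2y,\qquad y^{[1]}=y'-uy,\qquad y(0)=y(\pi)=0,
\]
where $y$ and $y^{[1]}$ are absolutely continuous and $Ly\in L_2$. Its spectrum is
discrete. We number the eigenvalues by increasing real part, with algebraic
multiplicities, and define $s=\{s_n\}$ by
\begin{equation}\label{main}
\sqrt{\la_n}=n-\tfrac12b_{2n}+s_n,\qquad b_k=\frac2\pi\int_0^\pi u(x)\sin kx\,dx .
\end{equation}
We write $s\in l_p^\tau$ if $\{n^\tau s_n\}\in l_p$.

The closest work is the paper \cite{SS03} of the same authors, which continues
\cite{S01}. Its summary theorem \cite[\S\,3.5]{SS03} gives $s_n=O(n^{-2})$ for $u$ of
bounded variation, $s_n=O(n^{-2\alpha})$ for $u$ in the H\"older class of order
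$\alpha$, and $s_n=O(n^{-2\alpha}\ln n)$ if the H\"older condition holds in $L_2$.
For $u\in W_2^\theta$, $0\le\theta<1/2$, it gives $s\in l_p^{2\theta}$ for all $p>1$.
It also gives $s\in l_1$ under the Kolmogorov--Seliverstov--Plessner condition
\begin{equation}\label{KSP}
\sum_{k\ge1}|a_k|^2\ln k<\infty,\qquad a_k=\frac2\pi\int_0^\pi u(x)\cos kx\,dx .
\end{equation}
The authors show by an example that $s\in l_1$ can fail, and they ask whether
$\sum|s_n|/\ln(n+1)$ converges for every $u\in L_2$.

Other results concern mainly the Hilbert scale. Kappeler and M\"ohr \cite{KM}
treated periodic distributions. Hryniv and Mykytyuk \cite{HM} proved that for
$0\le\theta\le1$ the $s_n$ are sine coefficients of a function in $W_2^{2\theta}$,
and isolated the quadratic part of this function. In \cite{SS06} it is shown,
uniformly on balls and up to finitely many powers of $1/n$, that $s\in l_2^{2\theta}$
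for $0<\theta\le1$ and $s\in l_2^{\theta+1}$ for $\theta\ge1$. All of these are
estimates from above.

This paper has three aims.

1) To decide exactly when $s\in l_1^{2\theta}$, $0\le\theta<1/2$, for real $u$, assuming
nothing beyond $u\in L_2$. For $\theta=0$ the answer is
\begin{equation}\label{P}
\cP(u):=\int_0^{\pi/6}\frac{dt}t\int_{3t}^{\pi-3t}|u(x+t)-u(x-t)|^2dx<\infty .
\end{equation}
This is strictly weaker than \eqref{KSP}, and equivalent to it for bounded $u$. For
$\theta>0$ the answer is a condition of $L\ln L$ type on the numbers $b_k^2$.

2) To obtain optimal estimates for complex $u$: a weak-$l_1$ estimate for
$\theta<1/2$, the range $p>2/(3-2\theta)$ for $1/2\le\theta<1$, and one pointwise
inequality that contains the three above without the logarithm.

3) To prove that these estimates are sharp. In particular, the answer to the
question of \cite{SS03} is negative, even for continuous real $u$.

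The results are collected in Theorem~\ref{summary}. We consider only Dirichlet
conditions, and we give no summability criterion for $\theta\ge1/2$.

Several ideas are borrowed. The modified Pr\"ufer substitution and the expansion of
the quadratic term in squares of Fourier coefficients come from \cite{SS03}; see also
\cite{HM}. Muscalu, Tao and Thiele \cite{MTT} noted the weak type of the analogous
bilinear term on the line. Our lower bound is a finite-dimensional variant of the
comparison of a perturbation determinant with a Hilbert--Schmidt norm used by Killip,
Vi\c san and Zhang \cite{KVZ}.

\Sec{1}{Notation and auxiliary estimates}

\Sub{1.1. Notation.} The norms in $L_2$, $L_1$ and $C[0,\pi]$ are $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_C$. Integrals without limits are over $[0,\pi]$, and
$Jf(x)=\int_0^xf$. We put $d(x)=\min(x,\pi-x)$ and
\[
\omega_p(t)=\sup_{0<h\le t}\Bigl(\int_0^{\pi-h}|u(x+h)-u(x)|^pdx\Bigr)^{1/p}.
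\]
The numbers $b_k=-b_{-k}$ are defined for all $k\in\Z$. The letter $N$ denotes a power
of $2$, and $I_N=\{n\in\Z:N\le n<2N\}$. Constants $C$, and those implied in
$O(\cdot)$ within the proofs, depend at most on $\theta$. Constants $M$ may depend on $u$.

Let $x^*$ be the nonincreasing rearrangement of $\{|x_n|\}$, and let
\[
\|x\|_{1,\infty}=\sup_kkx_k^*=\sup_{t>0}t\,\#\{n:|x_n|>t\}.
\]
This is a quasinorm, and $\|x\|_{1,\infty}\le\|x\|_{l_1}$. The sequences with
$x_k^*=o(1/k)$ form a linear space $l_{1,\infty}^\circ$, which contains $l_1$ and lies
in every $l_p$, $p>1$. Letting $t\to0$ and using dominated convergence, we see that
\begin{equation}\label{blocks}
\sum_N\|\{x_n\}_{n\in I_N}\|_{1,\infty}<\infty\quad\Longrightarrow\quad x\in l_{1,\infty}^\circ .
\end{equation}

We use the following known facts.

\smallskip\noindent{\bf A} (\cite[\S\,2.3]{SS03}). {\it For $u\in L_2$ we have $\sqrt{\la_n}=n+o(1)$.}

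\smallskip\noindent{\bf B} (see \cite{LM}, \cite{SS06}). {\it The inclusion $u\in W_2^\theta$
is equivalent to $\{a_k\}\in l_2^\theta$ if $0\le\theta\le1$, and to $\{b_k\}\in l_2^\theta$ if
$0\le\theta<1/2$.}

\smallskip\noindent{\bf C} (see \cite{HMW}). {\it The discrete Hilbert transform
$(Hc)_n=\sum_{k\ne n}c_k/(n-k)$ satisfies $\|Hc\|_{1,\infty}\le C\|c\|_{l_1}$. It is bounded
in $l_2(\Z)$ with the weight $(1+|k|)^{2\theta}$, $0\le\theta<1/2$.}

\smallskip\noindent{\bf D} (Hilbert's inequality, \cite[Ch.~IX]{HLP}). {\it For $0\le\theta<1/2$,
\[
\sum_{k,l\ge1}|x_ky_l|\max(k,l)^{2\theta-1}\le C\|x\|_{l_2^\theta}\|y\|_{l_2^\theta}.
\]
The integral analogue also holds.}

\smallskip\noindent{\bf E} (Zygmund, M.~Riesz; \cite[Ch.~VII, \S\,2]{Z}). {\it Let $f\ge0$ be bounded
and periodic, with mean $\bar f>0$ and conjugate function $\tilde f$. Then, with integrals
over a period, the ratio of $\int f\ln(e+f/\bar f)$ to $\int f+\int|\tilde f|$ lies between
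two positive absolute constants.}

\Sub{1.2. Two lemmas on the Hilbert transform.} For $n\in\Z$ put
\[
B_n(f,g)=\int_0^\pi f(t)e^{2int}\int_0^tg(x)e^{-2inx}dx\,dt .
\]

\begin{Lemma}\label{bil}
Let $f=\sum f_ke^{2ikx}$ and $g=\sum g_ke^{2ikx}$ belong to $L_2$. Then the sequence
$B_n(f,g)+\frac\pi{2i}(H\{f_{-k}g_k\})_n$ has $l_1$-norm at most $C\|f\|\|g\|$.
In particular, $\|\{B_n(f,g)\}\|_{1,\infty}\le C\|f\|\|g\|$.
\end{Lemma}
\begin{proof}
Termwise integration shows that this sequence equals
\[
g_n\int tf(t)e^{2int}dt+\frac\pi{2i}f_{-n}(H\{g_k\})_n .
\]
Apply the Cauchy inequality and fact C.
\end{proof}

For a finite sequence $c$ write $|c|=\sum|c_k|$. If $c\ge0$, put
\[
Z_N(c)=\sum_kc_k\ln\bigl(e+Nc_k/|c|\bigr),\qquad Z_N(0)=0 .
\]
If $0\le c'\le c$, then $Z_N(c')\le Z_N(c)+|c'|\ln(|c|/|c'|)\le2Z_N(c)$.

\begin{Lemma}\label{LlogL}
If $c\ge0$ is supported in $[1,4N]$, then
\[
C^{-1}Z_N(c)\le|c|+\sum_{-8N\le n<8N}|(Hc)_{2n}|\le CZ_N(c).
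\]
\end{Lemma}
\begin{proof}
Let $f$ have period $32N$ and equal $c_k$ on $[k,k+1)$ for $-16N\le k<16N$. For
$|x|\le16N$ and $1\le y\le4N+1$ we have
$\frac\pi{32N}\cot\frac{\pi(x-y)}{32N}=\frac1{x-y}+O(N^{-1})$. Hence
$\pi\tilde f(x)=\sum c_k\ln\bigl|\frac{x-k}{x-k-1}\bigr|+O(|c|/N)$, and
\[
\int_{2n}^{2n+2}|\pi\tilde f(x)-(Hc)_{2n}|\,dx\le C\sum_k\frac{c_k}{1+(2n-k)^2}+\frac{C|c|}N .
\]
The sum of the right-hand sides over $-8N\le n<8N$ is $O(|c|)$. Apply fact E.
\end{proof}

\Sub{1.3. The local Plessner condition.} Put
\[
D_n=\sum_{k>2n}(b_{k+2n}-b_k)^2,\qquad
\cK(u)=\sum_{n\ge1}\frac1n\sum_{k>2n}|b_{k+2n}-b_k|^2 .
\]

\begin{Lemma}\label{sin2}
If $u\in W_2^\theta$, $0\le\theta<1/2$, then
\[
\frac1{\pi n}\int u^2\sin^2nx\,dx=\frac1{4n}\sum_{0<k<n}b_k^2+\frac{D_n}{8n}+\rho_n,\qquad
\|\rho\|_{l_1^{2\theta}}\le C\sum_{k\ge1}k^{2\theta}|b_k|^2 .
\]
\end{Lemma}
\begin{proof}
We have $u\sin nx=\frac14\sum_{j\in\Z}\beta_j\cos jx$, where
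$\beta_j=\beta_{-j}=b_{j+n}-b_{j-n}$. So the left-hand side equals
$\frac1{16n}\sum\beta_j^2$. The terms with $|j|>3n$ give $D_n/(8n)$. In the others we
expand the square. The squares give
\[
\frac1{8n}\sum_{k=-2n}^{4n}b_k^2=\frac1{4n}\sum_{0<k<n}b_k^2+
O\Bigl(\frac1n\sum_{k=n}^{4n}|b_k|^2\Bigr),
\]
and this error obeys the required bound. The products $b_kb_l$ have $k-l=2n$ and
$n\le\max(|k|,|l|)\le4n$, so fact D applies to them.
\end{proof}

\begin{Proposition}\label{PK}
For $u\in L_2$ the conditions $\cP(u)<\infty$ and $\cK(u)<\infty$ are equivalent.
Condition \eqref{KSP} holds if and only if $\cP(u)<\infty$ and
$\int|u|^2|\ln d(x)|\,dx<\infty$.
\end{Proposition}
\begin{proof}
Each quantity is the sum of its values at $\operatorname{Re}u$ and $\operatorname{Im}u$,
so we may take $u$ real. Let $\cK_N$ be the part of $\cK$ with $n\le N$, and $\cP_N$ the
part of $\cP$ with $t>1/N$, where $N\ge2$. Since
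$\sum_{n\le N}n^{-1}\sin^2nx=\frac12\ln^+(Nd(x))+O(1)$, Lemma~\ref{sin2} gives
\begin{equation}\label{KN}
\cK_N=\frac4\pi\int u^2\ln^+(Nd)\,dx-2\sum_{k\ge1}b_k^2\ln^+\frac Nk+O(\|u\|^2).
\end{equation}

Extend $u$ to an odd $2\pi$-periodic function. Then
$\int(u(x+t)-u(x-t))^2dx=2\pi\sum_{k\ge1}b_k^2\sin^2kt$, and
$\int_{1/N}^{\pi/6}t^{-1}\sin^2kt\,dt=\frac12\ln\min(k,N)+O(1)$. To obtain $\cP_N$ we
must remove the regions $x<3t$ and $x>\pi-3t$. Expand the square in the first region.
The product contributes $O(\|u\|^2)$ by the integral form of fact D. The squares give
$2\int_0^tu^2+O(\int_t^{4t}u^2)$, to be integrated against $dt/t$. The second region
is symmetric. Therefore
\begin{equation}\label{PN}
\cP_N=\pi\sum_{k\ge1}b_k^2\ln\min(k,N)-2\int u^2\ln\min(1/d,N)\,dx+O(\|u\|^2).
\end{equation}
As $\pi\sum_{k\ge1}b_k^2=2\|u\|^2$, formulas \eqref{KN} and \eqref{PN} give
$\cK_N=\frac2\pi\cP_N+O(\|u\|^2)$. The even extension gives \eqref{PN} with $a_k$ in place
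of $b_k$. Both assertions follow as $N\to\infty$.
\end{proof}

For example, $u(x)=x^{-1/2}/\ln(2\pi/x)$ satisfies \eqref{P} but not \eqref{KSP}.

\Sec{2}{Asymptotic formulas for the remainder}

\Sub{2.1. The Pr\"ufer phase.} Write $u=v+w$ with $v\in L_2$ and $w\in W_2^1$. Different
splittings will serve different purposes. Put $\varrho=|v|^2+|w'|$ and
\[
d\mu=\frac14\Bigl(d\mu_\pi+\frac{dx}\pi+\frac{|v|\,dx}{\|v\|_1}+\frac{\varrho\,dx}{\|\varrho\|_1}\Bigr),
\]
where $\mu_\pi$ is the unit mass at $\pi$ and fractions with zero denominator are omitted.
This measure has mass at most $1$. For a fixed splitting it does not depend on $n$. Let
$\|\cdot\|_\mu$ be the norm in $L_2(\mu)$. Integration by parts shows that, for $f\in L_1$,
\begin{equation}\label{parts}
|\zeta|\,dx\le\beta\,d\mu\quad\Longrightarrow\quad
\Bigl|\int(J\zeta)f\,dx\Bigr|\le3\|\beta\|_\mu\|Jf\|_\mu .
\end{equation}
For a given $n$ we set
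\begin{gather*}
g=\frac{v^2-w'}{2n},\qquad G=Jg,\qquad G_0=G-\frac x\pi G(\pi),\\
P=v\sin2nx-g\cos2nx,\qquad Q=v\cos2nx+g\sin2nx,\\
\delta=\frac{2\|\varrho\|_1}n,\quad\eps=4\|v\|_1+\delta,\quad
\Upsilon=\|JP\|_\mu+\|JQ\|_\mu,\quad\Gamma=\|G\|_C+\frac1n .
\end{gather*}
Then $|g|\,dx\le\delta\,d\mu$ and $(|v|+|g|)\,dx\le\eps\,d\mu$.

\begin{Lemma}\label{key}
There are an absolute constant $\eps_0>0$ and a number $n_0=n_0(u)$ such that, for any
splitting and any $n\ge n_0$ with $\eps\le\eps_0$,
\begin{align}
\pi s_n&=-\frac1n\int v^2\sin^2nx\,dx+O(\eps^2),\label{first}\\
\pi s_n&=-\frac1n\int v^2\sin^2nx\,dx-2\int(G_0+JP)Q\,dx+O(\Upsilon^2+\eps\Gamma^2).\label{second}
\end{align}
\end{Lemma}
\begin{proof}
{\it Step 1.} For $\|\phi\|_C\le1$ and $|\nu|\le1/4$ put $z=n+\nu$, $\vartheta=nx+\phi$ and
\[
F=v\sin2\vartheta+\frac nz\,g\,(1-\cos2\vartheta).
\]
The map $(\phi,\nu)\mapsto F\in L_1$ is bounded by $C\eps$ and has Lipschitz constant at
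most $C\eps$. So for small $\eps_0$ the map
\[
(\phi,\nu)\mapsto\Bigl(JF-\frac x\pi\int F,\ -\frac1\pi\int F\Bigr)
\]
is a contraction of this set into itself. Its fixed point satisfies
\[
\phi'=\nu+F,\qquad\phi(0)=\phi(\pi)=0,\qquad\|\phi\|_C+|\nu|\le C\eps .
\]
Put $r=\exp\bigl(-J(v\cos2\vartheta+\frac nzg\sin2\vartheta)\bigr)$, $y=r\sin\vartheta$ and
$y_2=r\cos\vartheta$. Differentiation gives
\[
y'=vy+zy_2,\qquad y_2'=-vy_2-zy-z^{-1}(v^2-w')y .
\]
Thus $y^{[1]}=zy_2-wy$ and $Ly=z^2y$, with $y\not\equiv0$ and $y(0)=y(\pi)=0$. By fact A,
$z=\sqrt{\la_n}$ for $n\ge n_0(u)$.

{\it Step 2.} The addition formulas give
\[
F=g+P\cos2\phi+Q\sin2\phi-\frac\nu zg(1-\cos2\vartheta)=g+P+2\phi Q+R,
\]
where $|R|\,dx\le C\eps(|\phi|^2+|\nu|/n)\,d\mu$. Integrating the term with $w'$ by parts,
we find
\[
\int(g+P)\,dx=\frac\pi2b_{2n}+\frac1n\int v^2\sin^2nx\,dx .
\]
Since $-\pi\nu=\int F$ and $\nu=-\frac12b_{2n}+s_n$, we obtain
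\begin{equation}\label{exact}
\pi s_n=-\frac1n\int v^2\sin^2nx\,dx-\int(2\phi Q+R)\,dx .
\end{equation}
This implies \eqref{first}.

{\it Step 3.} Let $X=\|\phi\|_\mu+|\nu|$ and $\chi=J(2\phi Q+R)$. Then
$|\chi'|\,dx\le C\eps(|\phi|+|\nu|)\,d\mu$, so $\|\chi\|_C\le C\eps X$. We have
\[
\phi=\nu x+G+JP+\chi,\qquad\pi\nu+G(\pi)=-JP(\pi)-\chi(\pi)=O(\Upsilon+\eps X).
\]
Hence $X\le C(\Gamma+\Upsilon+\eps X)$, and so $X\le C(\Gamma+\Upsilon)$ if $\eps_0$ is small.
It follows that $\int R=O(\eps(\Gamma+\Upsilon)^2)$. Also $\phi-G_0-JP=J\zeta$ with
$\zeta=\chi'+\nu+G(\pi)/\pi$, so \eqref{parts} gives
\[
\int(\phi-G_0-JP)Q\,dx=O\bigl((\Upsilon+\eps X)\Upsilon\bigr)=O(\Upsilon^2+\eps\Gamma^2).
\]
Substitution in \eqref{exact} proves \eqref{second}.
\end{proof}

Let $P_0=v\sin2nx$, $Q_0=v\cos2nx$ and $\Upsilon_0=\|JP_0\|_\mu+\|JQ_0\|_\mu$.

\begin{Lemma}\label{quad}
Under the assumptions of Lemma~\ref{key},
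\[
s_n=\frac14\sum_{k\in\Z,\,k\ne2n}\frac{b_k^2(v)}{2n-k}-\frac1{\pi n}\int v^2\sin^2nx\,dx
+O(\Upsilon_0^2+\delta^2+n^{-2}),
\]
where $b_k(v)$ are the sine coefficients of $v$.
\end{Lemma}
\begin{proof}
We have $\Upsilon\le\Upsilon_0+2\delta$ and $\Gamma\le\delta+1/n$. By \eqref{parts},
$\int(G_0+J(P-P_0))Q=O(\delta\Upsilon)$. Also $\int(JP_0)(Q-Q_0)=O(\delta\Upsilon_0)$. So
\eqref{second} becomes
\begin{equation}\label{third}
\pi s_n=-\frac1n\int v^2\sin^2nx\,dx-2\int(JP_0)Q_0\,dx+O(\Upsilon_0^2+\delta^2+n^{-2}).
\end{equation}
Write $b_k$ for $b_k(v)$ in the rest of this proof. Integrating the sine series gives
\begin{equation}\label{JP0}
\begin{gathered}
JP_0=\frac{b_{2n}x}2+\frac12\sum_{k\ne2n}b_k\frac{\sin(2n-k)x}{2n-k},\\
JQ_0=\frac12\sum_{k\ne2n}b_k\frac{\cos(2n-k)x-1}{2n-k}.
\end{gathered}
\end{equation}
Since $2\cos2nx\sin(2n-k)x=\sin(4n-k)x-\sin kx$,
\[
2\int(JP_0)Q_0\,dx=b_{2n}\int xQ_0\,dx+\frac\pi4\sum_{k\ne2n}\frac{b_kb_{4n-k}-b_k^2}{2n-k}.
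\]
The products $b_kb_{4n-k}$ cancel under $k\mapsto4n-k$. The first term is
$O(\Upsilon_0^2)$, by \eqref{parts} and $b_{2n}=\frac2\pi JP_0(\pi)$.
\end{proof}

\Sub{2.2. The case $\theta<1/2$.} Put
\[
h_n=\sum_{j=1}^{n-1}\frac{b_{2n-j}^2-b_{2n+j}^2}j=\sum_{0<|k-2n|<n}\frac{b_k^2}{2n-k}.
\]

\begin{Theorem}\label{structure}
If $u\in W_2^\theta$, $0\le\theta<1/2$, then
\[
s_n=\frac{h_n}4-\frac{D_n}{8n}+\rho_n,\qquad\rho\in l_1^{2\theta}.
\]
\end{Theorem}
\begin{proof}
Fix a partial sum $w$ of the sine series of $u$ such that $8\|v\|_1\le\eps_0$. Then
$\delta\le M/n$, and Lemma~\ref{quad} applies for large $n$. For large $n$ the numbers
$h_n$ and $D_n$ are the same for $u$ and $v$, so we again write $b_k$ for $b_k(v)$.

By \eqref{JP0}, the sum $|JP_0(x)|+|JQ_0(x)|$ is at most a constant times
\[
|b_{2n}|+\sum_{t\in\{0,x,-x\}}\bigl|(H\{b_ke^{ikt}\})_{2n}\bigr| .
\]
By facts B and C, the $l_2^\theta$-norm of this sequence is bounded uniformly in $x$.
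Squaring and integrating against $\mu$, we get $\{\Upsilon_0^2\}\in l_1^{2\theta}$.
Also $\{n^{-2}\}\in l_1^{2\theta}$.

Pairing $k$ with $-k$ when $|k|<n$ or $|k|>3n$, we find
\[
\sum_{k\ne2n}\frac{b_k^2}{2n-k}=h_n+\frac1n\sum_{0<k<n}b_k^2+
O\Bigl(\sum_{k\ge1}|b_k|^2\min\Bigl(\frac{k^2}{n^3},\frac n{k^2}\Bigr)\Bigr).
\]
The error lies in $l_1^{2\theta}$, since
$\sum_nn^{2\theta}\min(k^2n^{-3},nk^{-2})\le Ck^{2\theta}$. Insert this and
Lemma~\ref{sin2} for $v$ into Lemma~\ref{quad}. The sums over $0<k<n$ cancel.
\end{proof}

\Sub{2.3. A formula on a dyadic block.} For $\theta\ge1/2$ the error $n^{-2}$ is too large,
and we let the splitting depend on the block. Put
\begin{gather*}
\eta=\|v\|+\frac{\|w'\|+1}N,\qquad A=1+\|w-w(0)\|_C,\\
w_0=w-w(0)-\frac x\pi\bigl(w(\pi)-w(0)\bigr).
\end{gather*}

\begin{Lemma}\label{dyadic}
Let $N\ge n_0$, and let $\eta$ be smaller than a suitable absolute constant. Then
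$s_n=s_n'+s_n''$ for $n\in I_N$, where
\begin{gather*}
s_n''=\frac1{\pi n}\int w_0\Bigl(v\cos2nx-\frac{w'}{2n}\sin2nx\Bigr)dx,\\
\|s'\|_{1,\infty}\le C\Bigl(\eta^2+\frac{\eta A^2}N\Bigr),\qquad
\|s''\|_{l_2}\le\frac{CA\eta}N .
\end{gather*}
The norms are taken over $I_N$.
\end{Lemma}
\begin{proof}
We use \eqref{second}, with $\eps\le C\eta$ and $\Gamma\le CA/N$. Its first term is
$O(\eta^2/N)$. Replacing $g$ by $-w'/(2n)$ changes $JP$, $JQ$, $G_0$ and the second
term by $O(\eta^2/N)$. Such errors have $l_1$-norm $O(\eta^2)$ on $I_N$, so we make this
replacement.

Apply Bessel's inequality to the restrictions of $v$ and $w'$ to $[0,x]$, and integrate
against $\mu$. This gives $\sum_{I_N}\Upsilon^2\le C\eta^2$. Also
$\sum_{I_N}\eps\Gamma^2\le C\eta A^2/N$. Now $G_0=-w_0/(2n)$, so the term with $G_0$ gives
$s_n''$. Its norm is estimated by Bessel's inequality.

Finally, $Q\pm iP=f_\pm e^{\pm2inx}$ with $f_\pm=v\mp ig$. Hence
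\begin{equation}\label{Bid}
2\int(JP)Q\,dx=JP(\pi)JQ(\pi)+\frac{B_{-n}(f_-,f_+)-B_n(f_+,f_-)}{2i}.
\end{equation}
The product is $O(\Upsilon^2)$. The functions $f_\pm$ are combinations of $v$ and $w'/N$ with
bounded coefficients. By bilinearity and Lemma~\ref{bil}, the last term has quasinorm
$O(\eta^2)$.
\end{proof}

\Sec{3}{Estimates of the remainder from above}

\Sub{3.1. A pointwise estimate.}

\begin{Proposition}\label{pointwise}
For every $u\in L_2$ and all sufficiently large $n$,
\[
|s_n|\le C\bigl(\omega_1^2(1/n)+n^{-1}\omega_2^2(1/n)\bigr).
\]
\end{Proposition}
\begin{proof}
Divide $[0,\pi]$ into $7n$ intervals of length $\ell<1/(2n)$. At the midpoint of each
interval let $w$ equal the mean of $u$ over it. Let $w$ be linear between midpoints and
constant on the two remaining half-intervals. By Jensen's inequality, for $p=1,2$,
\[
\|u-w\|_{L_p}^p+\ell^p\|w'\|_{L_p}^p\le\frac C\ell\iint_{|x-y|\le2\ell}|u(x)-u(y)|^pdx\,dy
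\le C\omega_p^p(1/n).
\]
Thus $\|v\|\le C\omega_2(1/n)$ and $\eps\le C(\omega_1(1/n)+n^{-1}\omega_2^2(1/n))\to0$.
Apply \eqref{first}.
\end{proof}

For $u$ of bounded variation this gives $O(n^{-2})$. If $\omega_2(t)=O(t^\alpha)$, it gives
$O(n^{-2\alpha})$.

\Sub{3.2. Potentials from Sobolev spaces.}

\begin{Theorem}\label{weak}
If $u\in W_2^\theta$, $0\le\theta<1/2$, then $\{n^{2\theta}s_n\}\in l_{1,\infty}^\circ$.
\end{Theorem}
\begin{proof}
We use Theorem~\ref{structure}. Since $|D_n|\le4\sum_{k>2n}|b_k|^2$, we have
$D_n/n=o(1/n)$ if $\theta=0$, and
\begin{equation}\label{Dn}
\{D_n/n\}\in l_1^{2\theta}\quad\text{if }\theta>0 .
\end{equation}
For $n\in I_N$,
\begin{equation}\label{hn}
h_n=(Hc)_{2n}+O(|c|/N),\qquad c=\{b_k^2\}_{N\le k<8N}.
\end{equation}
By fact C, the quasinorm of $\{n^{2\theta}h_n\}_{n\in I_N}$ is at most
$C\sum_{N\le k<8N}k^{2\theta}|b_k|^2$. Apply \eqref{blocks}.
\end{proof}

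\begin{Theorem}\label{upper}
If $u\in W_2^\theta$, $1/2\le\theta<1$, then $s=s'+s''$, where
$\{n^{2\theta}s_n'\}\in l_{1,\infty}^\circ$ and
\[
s''\in l_2^{1+\theta}\quad\text{if }\theta>\tfrac12,\qquad
\{s_n''\ln^{-1/2}(n+1)\}\in l_2^{3/2}\quad\text{if }\theta=\tfrac12 .
\]
Consequently $s\in l_p^{2\theta}$ for every $p>2/(3-2\theta)$.
\end{Theorem}
\begin{proof}
For $f$ with cosine coefficients $a_k(f)$ put
$\eta_N^2(f)=\sum_{k\ge1}|a_k(f)|^2\min(1,k^2/N^2)$. For $0<\theta<1$, fact B shows that
\begin{equation}\label{eta}
f\in W_2^\theta\quad\Longleftrightarrow\quad\sum_NN^{2\theta}\eta_N^2(f)<\infty .
\end{equation}
On $I_N$ take $w=a_0/2+\sum_{0<k<N}a_k\cos kx$. Then $\eta\le C\eta_N(u)+1/N$, so
$\sum_NN^{2\theta}\eta^2<\infty$. By the Cauchy inequality, $A\le M$ if $\theta>1/2$, and
$A^2\le M\ln2N$ if $\theta=1/2$. In both cases $\sum_NN^{2\theta-1}\eta A^2<\infty$.
Lemma~\ref{dyadic} and \eqref{blocks} give the decomposition.

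For $p\le2$, H\"older's inequality bounds the $l_p$-norm of $\{n^{2\theta}s_n''\}_{n\in I_N}$ by
$MN^{\theta+1/p-3/2}\ln^{1/2}2N$. These bounds are summable over $N$ when
$p>2/(3-2\theta)$.
\end{proof}

This decomposition is close in spirit to \cite[Theorem~1.2]{HM}. The new information is
the range of $p$, which we show to be exact in \S\,5.

\Sec{4}{Necessary and sufficient conditions for summability}

\Sub{4.1. A lower bound for real potentials.} Let $u$ be real. Then $L$ is the
self-adjoint operator with the form $\|y'\|^2-\int u\,(|y|^2)'dx$, defined on the functions
of $W_2^1$ that vanish at both ends \cite[\S\,1.3]{SS03}. In the basis
$\sqrt{2/\pi}\sin nx$ this form has the diagonal entries $\alpha_n=n^2-nb_{2n}$ and the
off-diagonal entries
\[
q_{mn}=\tfrac12\bigl((n-m)b_{n-m}-(n+m)b_{n+m}\bigr).
\]

\begin{Lemma}\label{det}
Let $u\in L_2$ be real and $0\le\theta<1/2$. If $s\in l_1^{2\theta}$, then
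\begin{equation}\label{qmn}
\sum_{1\le m<n}m^{2\theta-1}n^{-2}q_{mn}^2<\infty .
\end{equation}
\end{Lemma}
\begin{proof}
Since $\|y\|_C^2\le2\|y\|\|y'\|$, there is $\kappa_0\ge1$ such that
\[
\Bigl|\int u\,(|y|^2)'dx\Bigr|\le\tfrac12(\|y'\|^2+\kappa^2\|y\|^2),\qquad\kappa\ge\kappa_0 .
\]
Let $T$ be the matrix of the form on the first $r$ basis functions. Both $T+\kappa^2$ and
its diagonal part lie between $\frac12$ and $\frac32$ times
$\operatorname{diag}(n^2+\kappa^2)$. By the minimax principle,
$\la_n+\kappa^2\ge\frac12(n^2+\kappa^2)$.

Let $S$ be the symmetric $r\times r$ matrix with zero diagonal and entries
\[
S_{mn}=q_{mn}(\alpha_m+\kappa^2)^{-1/2}(\alpha_n+\kappa^2)^{-1/2}.
\]
Its eigenvalues lie in $[-2/3,2]$, and their sum is zero. On this interval
$\ln(1+\beta)\le\beta-\beta^2/18$. Hence $\ln\det(1+S)\le-\frac1{18}\sum S_{mn}^2$. The $n$th
eigenvalue of $T$ is at least $\la_n$, again by the minimax principle. So
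\[
\prod_{n\le r}(\la_n+\kappa^2)\le\det(T+\kappa^2)=\det(1+S)\prod_{n\le r}(\alpha_n+\kappa^2).
\]
Take logarithms, use $\ln t\le t-1$, and let $r\to\infty$. We obtain
\begin{equation}\label{low}
\sum_{m<n}\frac{q_{mn}^2}{(m^2+\kappa^2)(n^2+\kappa^2)}\le
C\sum_n\frac{\max(\alpha_n-\la_n,0)}{n^2+\kappa^2}.
\end{equation}
If $\la_n\ge0$, which holds for all but finitely many $n$, then
\[
\alpha_n-\la_n=-2ns_n-(s_n-\tfrac12b_{2n})^2\le2n|s_n| .
\]
Multiply \eqref{low} by $\kappa^{2\theta}$ and integrate over $\kappa\ge\kappa_0$. The
right-hand side gives a finite number, because
$\int_0^\infty\kappa^{2\theta}(n^2+\kappa^2)^{-1}d\kappa=Cn^{2\theta-1}$. In each term on the
left keep only $\kappa_0m\le\kappa\le2\kappa_0m$. This gives \eqref{qmn}.
\end{proof}

\Sub{4.2. The case $\theta=0$.}

\begin{Theorem}\label{crit0}
Let $u\in L_2$. If $\cP(u)<\infty$, then $s\in l_1$. If $u$ is real, the converse also holds.
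\end{Theorem}
\begin{proof}
By Proposition~\ref{PK} we may replace $\cP$ by $\cK$.

{\it Step 1: sufficiency.} Since $\sum|D_n|/n\le\cK(u)$, Theorem~\ref{structure} leaves only
$\sum|h_n|$ to be estimated. We use a discrete version of a device from
\cite[\S\,3.4]{SS03}. For $1\le j<n$ let $\iota\in\{0,1\}$ have the parity of $j$, and put
$c=b_{2n+\iota}$. Then
\[
b_{2n-j}^2-b_{2n+j}^2=(b_{2n-j}-c)^2-(b_{2n+j}-c)^2+2c\,(b_{2n-j}-b_{2n+j}).
\]
Up to sign, each difference $b_{2n\pm j}-c$ is either zero or $b_{k+2m}-b_k$ with
$1\le m\le j$ and $k>2m$. For each choice of $\pm$, the pair $(k,m)$ determines $(n,j)$. So
the first two terms contribute at most $2\cK(u)$ to $\sum|h_n|$.

Let $b^\iota$ be the sequence $\{b_k\}$ with the terms $k\not\equiv\iota\pmod2$ replaced by
zero. The third term contributes to $h_n$ the quantity
\[
2\sum_{\iota=0,1}b_{2n+\iota}\Bigl((Hb^\iota)_{2n}+O\Bigl(\sum_{k\ge1}\frac{|b_k|}{n+k}\Bigr)\Bigr).
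\]
This is summable over $n$ by facts C and D.

{\it Step 2: necessity.} For $k>2m$ put $n=k+m<2k$. Then
$k(b_{k+2m}-b_k)=-2q_{mn}-2mb_{k+2m}$, and so
\[
\frac{(b_{k+2m}-b_k)^2}m\le\frac{32q_{mn}^2}{mn^2}+\frac{8m}{k^2}\,b_{k+2m}^2 .
\]
The first terms have a finite sum by Lemma~\ref{det}. For fixed $l=k+2m$ we have $m<l/4$
and $k>l/2$, so the second terms sum to $O(\sum b_l^2)$.
\end{proof}

\Sub{4.3. The case $0<\theta<1/2$.} For real $u$ put $E_N=Z_N(\{b_k^2\}_{k\in I_N})$, that is,
\[
E_N=\sum_{k\in I_N}b_k^2\,\ln\Bigl(e+\frac{Nb_k^2}{\sum_{l\in I_N}b_l^2}\Bigr).
\]

\begin{Theorem}\label{crit1}
Let $u\in L_2$ be real and $0<\theta<1/2$. Then $s\in l_1^{2\theta}$ if and only if
$\sum_NN^{2\theta}E_N<\infty$.
\end{Theorem}
\begin{proof}
{\it Step 1: each condition implies $u\in W_2^\theta$.} For the second condition this
follows from $E_N\ge\sum_{I_N}b_k^2$. Suppose that $s\in l_1^{2\theta}$.

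Fix a parity, and for $j\ge1$ let $\Delta_j$ consist of the numbers of that parity in
$I_{2^j}$. Let $X_j^2$ be the mean of $(kb_k)^2$ over $\Delta_j$. Let $Y_j^2$ be the mean of
$(lb_l-kb_k)^2$ over $(k,l)\in\Delta_j\times\Delta_{j+2}$. Here $kb_k-lb_l=2q_{mn}$, where
$m=(l-k)/2$ and $n=(l+k)/2$ both lie between $2^j$ and $5\cdot2^j$. So \eqref{qmn} shows
that the numbers $y_j=2^{j(\theta-1/2)}Y_j$ form a sequence in $l_2$.

By Minkowski's inequality, $X_{j+2}\le X_j+Y_j$. Thus $x_j=2^{j(\theta-1/2)}X_j$ satisfies
$x_{j+2}\le2^{2\theta-1}(x_j+y_j)$. Since $2^{2\theta-1}<1$, we get $\{x_j\}\in l_2$. But
$x_j^2$ is comparable to $\sum_{\Delta_j}k^{2\theta}b_k^2$. Using both parities, we conclude
that $u\in W_2^\theta$.

By Theorem~\ref{structure} and \eqref{Dn}, it remains to show that, for $u\in W_2^\theta$, the
inclusion $\{h_n\}\in l_1^{2\theta}$ is equivalent to $\sum N^{2\theta}E_N<\infty$.

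{\it Step 2: sufficiency.} Split $c$ in \eqref{hn} into its three dyadic blocks and apply
Lemma~\ref{LlogL} to each. This gives $\sum_{I_N}|h_n|\le C(E_N+E_{2N}+E_{4N})$.

{\it Step 3: necessity.} Let $N\ge4$. Let $\chi$ equal $1$ on $[N,2N]$, vanish outside
$(N/2,4N)$, and be linear on the two intervals in between. Put $c_k=\chi(k)b_k^2$ and
$\sigma=\sum_{N/4<k<6N}b_k^2$. We claim that for all $n\in\Z$
\[
(Hc)_{2n}=\chi(2n)h_n+O(\sigma/N),
\]
where the first term is zero if $\chi(2n)=0$. In that case the claim follows from
$|\chi(k)-\chi(2n)|\le2|k-2n|/N$. Otherwise $N/4<n<2N$. The same inequality then handles the
terms with $|k-2n|<n$, and the other terms have denominators larger than $N/4$.

Lemma~\ref{LlogL} now gives
\[
E_N\le2Z_N(c)\le C\Bigl(\sigma+\sum_{N/4<n<2N}|h_n|\Bigr).
\]
Multiply by $N^{2\theta}$ and sum over $N$.
\end{proof}

\begin{Remark}
The converse in Theorem~\ref{crit0} fails for complex potentials. Let
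$u=\sum_j2^{-j}e^{2iN_jx}$ with $N_j=2^{4^j}$. This function is bounded and violates
\eqref{KSP}, so $\cP(u)=\infty$. Take for $w$ a fixed, sufficiently long partial sum. Then
$\{\Upsilon_0^2\}\in l_1$ by Bessel's inequality, and the exponential coefficients of $v$
satisfy $v_kv_{-k}=0$ for all $k$. By Lemma~\ref{bil} and \eqref{Bid} with $g=0$, the second
term of \eqref{third} is summable. So is the first, because $\int v^2=0$ and $v^2\in L_2$.
Thus $s\in l_1$.
\end{Remark}

\Sec{5}{Sharpness of the results. Summary theorem}

\Sub{5.1. Lacunary series.} Consider the real continuous functions
\begin{equation}\label{lac}
u=\sum_{j\ge1}\gamma_j\sin2N_jx,\qquad0<\gamma_{j+1}\le\tfrac12\gamma_j\le\tfrac12,\quad
N_{j+1}\ge4N_j .
\end{equation}
In each example the $N_j$ are chosen successively, each large in terms of the previous
ones, and $N_{j-1}/N_j\to0$.

\begin{Proposition}\label{weights}
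Let $\sigma_n\ge0$ be nonincreasing. If $\sum\sigma_n/n<\infty$, then
$\sum\sigma_n|s_n|<\infty$ for every $u\in L_2$. Otherwise this series diverges for some
real continuous $u$.
\end{Proposition}
\begin{proof}
By Theorem~\ref{weak}, $\sum\sigma_n|s_n|\le\sum\sigma_ns_n^*\le M\sum\sigma_n/n$.

Now let $\sum\sigma_n/n=\infty$. Take $\gamma_j=2^{-j}$, and choose $N_j$ so that the sum of
$\sigma_n/n$ over $2N_{j-1}\le n\le N_j/2$ exceeds $4^j$. For these $n$ we have $h_n=0$, and
$D_n\ge4^{-j}$ from the term $k=2N_j$. Hence
$\sum\sigma_n|h_n/4-D_n/(8n)|=\infty$. Apply Theorem~\ref{structure} with $\theta=0$.
\end{proof}

The choice $\sigma_n=1/\ln(n+1)$ answers the question of \cite[\S\,3.5]{SS03}.

\begin{Proposition}\label{sharp1}
{\rm a)} For $0<\alpha<1$ there is a real $u$ in the H\"older class of order $\alpha$ with
$\limsup n^{2\alpha}s_n>0$.

{\rm b)} Let $0\le\theta<1/2$ and $0<\epsilon_k\to0$. There is a real continuous
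$u\in W_2^\theta$ such that $x_n=n^{2\theta}s_n$ satisfies $x_k^*\ge\epsilon_k/k$ for all large $k$.
\end{Proposition}
\begin{proof}
Let $u$ be as in \eqref{lac}, and let $n=N_j+l$ with $1\le l\le N_j$. Take for $w$ the sum of
the first $j-1$ terms. Since $|n-N_i|\ge l$ for $i\ge j$, we have $\Upsilon_0\le C\gamma_j/l$.
Also $\|v\|\le C\gamma_j$ and $\delta\le CN_{j-1}/N_j$. For large $j$, Lemma~\ref{quad} gives
\[
s_n=\frac{\gamma_j^2}{8l}+O\Bigl(\frac{\gamma_j^2}{l^2}+\frac{\gamma_j^2}{N_j}+\frac{N_{j-1}^2}{N_j^2}\Bigr).
\]
So there is an absolute integer constant $K$ such that
\begin{equation}\label{laclow}
s_{N_j+l}\ge\frac{\gamma_j^2}{16l}\quad\text{if}\quad K\le l\le\frac{N_j}K
\quad\text{and}\quad KlN_{j-1}^2\le\gamma_j^2N_j^2 .
\end{equation}

a) Take $\gamma_j=N_j^{-\alpha}$ and $l=K$. The conditions in \eqref{laclow} hold if $N_j$ grows
fast enough. Also $|u(x+t)-u(x)|\le2\sum\gamma_j\min(1,N_j|t|)\le M|t|^\alpha$.

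b) Take $\gamma_j=2^{-j}N_j^{-\theta}$, so that $u\in W_2^\theta$. Choose $N_j$ so that
$N_{j-1}^2\le4^{-j}N_j^{1-2\theta}$, and so that $\epsilon_k\le4^{-j-1}/32$ for $k>N_j/(2K)$.
For $K\le k\le N_j/(2K)$, inequality \eqref{laclow} with $l=k,\dots,2k$ gives
$x_k^*\ge4^{-j}/(32k)$. If also $k>N_{j-1}/(2K)$, this is at least $\epsilon_k/k$.
\end{proof}

\Sub{5.2. The case $\theta\ge1/2$.}

\begin{Proposition}\label{sharp2}
Let $1/2\le\theta<1$ and $p=2/(3-2\theta)$. There is a real $u\in W_2^\theta$ with
$s\notin l_p^{2\theta}$. There is also a real $u\in W_2^{1/2}$ with
$\|\{ns_n\}\|_{1,\infty}=\infty$.
\end{Proposition}
\begin{proof}
{\it Step 1: the potential.} Fix $\psi\in C_0^\infty(-1/4,1/4)$ with $\psi\ge0$ and
$\psi(0)=1$. Constants in this proof may depend on $\psi$. Given a positive sequence
$\{\tau_j\}\in l_2$ and rapidly increasing powers of two $N_j$, put
\[
\gamma_j=\tau_jN_j^{-\theta},\qquad v_j=\gamma_jN_j^{1/2}\psi\bigl(N_j(x-\pi/2)\bigr),\qquad
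u=\sin x+\sum_jv_j .
\]
Since $\eta_N(f)\le C\min(\|f\|,\|f'\|/N)$, we have
\[
N^\theta\eta_N\Bigl(\sum_jv_j\Bigr)\le
C\sum_j\tau_j\min\bigl((N/N_j)^\theta,(N_j/N)^{1-\theta}\bigr).
\]
Young's convolution inequality and \eqref{eta} show that $u\in W_2^\theta$.

{\it Step 2: the remainder on the block $N=N_j$.} Take $w=\sin x+\sum_{i<j}v_i$ in
Lemma~\ref{dyadic}. Then $w_0=w\ge0$, and
\[
W_j:=w(\pi/2)=1+\sum_{i<j}\tau_iN_i^{1/2-\theta}.
\]
Let $M_j$ denote constants that depend only on this $w$. Since $\theta<1$, we can take $N_j$
so large that $\eta\le C\gamma_j$ and $A^2/N\le\gamma_j$. Since $\theta>0$, we can take the
later $N_i$ so large that $\sum_{i>j}\|v_i\|\le\gamma_j/N$. Then
$\|s'\|_{1,\infty}\le C\gamma_j^2$. So $|s_n'|\le C\gamma_j^2/N$ for at least half of the
$n\in I_N$.

Integration by parts shows that $\frac1{2n}\int ww'\sin2nx\,dx$ is $O(M_jN^{-2})$, and
$N^{-1}\le\gamma_j$. Therefore
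\[
\pi ns_n''=(-1)^n\frac{\gamma_j}{\sqrt N}\int_{-1/4}^{1/4}w\Bigl(\frac\pi2+\frac tN\Bigr)\psi(t)
\cos\frac{2nt}N\,dt+O\Bigl(\frac{M_j\gamma_j}N\Bigr).
\]
The cosine is at least $\cos1$. So, if $N_j$ is large enough,
$|s_n''|\ge C^{-1}W_j\gamma_jN^{-3/2}$. Also
$\gamma_j^2/N\le\tau_j\gamma_jN^{-3/2}$, and $\tau_j\to0$. Hence for large $j$
\[
n^{2\theta}|s_n|\ge C^{-1}W_j\tau_jN_j^{\theta-3/2}\quad\text{for at least $N_j/2$ indices }n\in I_{N_j}.
\]

{\it Step 3: the choice of $\tau_j$.} Take $\tau_j=j^{-1/p}$, which is allowed because $p<2$.
Since $p(\theta-3/2)=-1$, the $j$th block contributes at least $C^{-1}/j$ to
$\sum(n^{2\theta}|s_n|)^p$, and the series diverges.

For $\theta=1/2$ the quasinorm of $\{ns_n\}$ is at least $C^{-1}\tau_j\sum_{i<j}\tau_i$ for all
large $j$. This is unbounded if $\tau_j=j^{-1/4}$ when $j$ is a power of two and
$\tau_j=j^{-2/3}$ otherwise.
\end{proof}

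\Sub{5.3. Summary theorem.} The results of \S\S\,3--5, with Proposition~\ref{PK}, give the
following statement.

\begin{Theorem}\label{summary}
Let $u\in L_2[0,\pi]$, and let $s_n$ be the remainder in \eqref{main}.
\begin{itemize}
\item[i)] For large $n$, $|s_n|\le C(\omega_1^2(1/n)+n^{-1}\omega_2^2(1/n))$. In particular,
$\omega_2(t)=O(t^\alpha)$ implies $s_n=O(n^{-2\alpha})$. For $0<\alpha<1$ this order is attained.
\item[ii)] If $u\in W_2^\theta$, $0\le\theta<1/2$, then the decreasing rearrangement of
$n^{2\theta}|s_n|$ is $o(1/k)$. The factor $o(1)$ can tend to zero arbitrarily slowly. For
$\theta=1/2$ even the bound $O(1/k)$ can fail.
\item[iii)] Let $0\le\theta<1$. Then $s\in l_p^{2\theta}$ for all $u\in W_2^\theta$ if and only
if $p>\max\{1,\,2/(3-2\theta)\}$.
\item[iv)] Let $\sigma_n\ge0$ be nonincreasing. Then $\sum\sigma_n|s_n|<\infty$ for all
$u\in L_2$ if and only if $\sum\sigma_n/n<\infty$.
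\item[v)] If $\cP(u)<\infty$, then $s\in l_1$. For real $u$ this condition is also
necessary. For real bounded $u$, $s\in l_1$ if and only if \eqref{KSP} holds.
\item[vi)] For real $u$ and $0<\theta<1/2$, $s\in l_1^{2\theta}$ if and only if
$\sum_NN^{2\theta}E_N<\infty$.
\end{itemize}
\end{Theorem}

\end{document}
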